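\documentclass[11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\vh}{\mathbf h}\newcommand{\vH}{\mathbf H}
\newcommand{\vB}{\mathbf B}\newcommand{\vX}{\mathbf X}
\newcommand{\vn}{\mathbf n}\newcommand{\vN}{\mathbf N}
\newcommand{\ve}{\mathbf e}\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\oX}{\overline{\mathbf X}}\newcommand{\oB}{\overline{\mathbf B}}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}\newcommand{\cJ}{\mathcal J}
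\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\fV}{\mathfrak V}\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\pd}{\partial}\newcommand{\Dt}{\mathbf D_t}
\newcommand{\Def}{\mathbb D}\newcommand{\one}{\mathbf 1}
\newcommand{\Em}{E_{\mathrm{mag}}}
\DeclareMathOperator{\dive}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bfseries On the Ideal Limit and Weak-Strong Uniqueness for the 2D Plasma-Vacuum Interface Problem%
\footnote{\textbf{MSC(2020):} 35Q35, 76W05, 35R35, 35B25, 76E25.}
\footnote{\textbf{Keywords:} ideal MHD, free boundary problems, vanishing resistivity, surface currents, relative energy, the Rayleigh-Taylor sign condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the two-dimensional plasma-vacuum interface problem of ideal incompressible magnetohydrodynamics (MHD) from viscous and resistive MHD in a fixed container, where the vacuum is replaced by a light and poorly conducting fluid. Every weak solution of this model with well-prepared data converges to a given smooth plasma-vacuum flow, as long as the gas pressure of that flow is positive and its interface separates the values of the magnetic flux. The flow has a non-zero vacuum field and a surface current, and it may violate the Rayleigh-Taylor sign condition. No relation among the small parameters is required, and no boundary layer expansion is used. The main estimate is optimal: if the other parameters are small enough, the Ohmic heating has exactly the order of the square root of the plasma resistivity. For the ideal problem itself, we obtain weak-strong uniqueness and $L^2$ stability of the flow map in a class where the plasma may occupy an arbitrary measurable set. Explicit cavitating flows show that this uniqueness can fail once the gas pressure is negative.
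\end{abstract}

\tableofcontents

\section{Introduction}
This paper asks whether the plasma-vacuum interface problem is the limit of a dissipative model. In two dimensions and without surface tension, the problem reads
\begin{subequations}\label{PV}
\begin{gather}
(\text{MHD})\ \begin{cases}
\pd_t\vu+(\vu\cdot\nabla)\vu+\nabla p=(\vh\cdot\nabla)\vh&\text{in }\Omega_t,\\
\pd_t\vh+(\vu\cdot\nabla)\vh=(\vh\cdot\nabla)\vu&\text{in }\Omega_t,\\
\dive\vu=\dive\vh=0&\text{in }\Omega_t;
\end{cases}\\
(\text{pre-Maxwell})\quad \dive\vH=\curl\vH=0\quad\text{in }\cV_t;\\
(\text{BC})\ \begin{cases}
\vu\cdot\vn=\mathfrak s,\quad p=\frac12|\vH|^2,\quad \vh\cdot\vn=\vH\cdot\vn=0&\text{on }\Gamma_t,\\
N^1H^2-N^2H^1=\cJ&\text{on }\cS.
\end{cases}
\end{gather}
\end{subequations}
The container $\cU\subset\mathbb R^2$ is smooth, bounded and simply connected. Its wall $\cS=\pd\cU$ has outer normal $\vN$ and carries a given smooth current $\cJ$. The simple closed curve $\Gamma_t\subset\cU$ has outer normal $\vn$ and normal speed $\mathfrak s$, and it separates the plasma $\Omega_t$ from the vacuum $\cV_t=\cU\setminus\overline{\Omega_t}$. The unknowns $\vu$, $\vh$, $p$ are the velocity, magnetic field and total pressure of the plasma, and $\vH$ is the vacuum field.

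A real plasma has positive viscosity and resistivity, and is surrounded by a cold, tenuous gas called the halo. Plasma and halo together form one fluid in $\cU$, with density $\rho$, viscosity $\mu$, resistivity $\eta$, velocity $\vv$, and magnetic field $\vB=\nabla^\perp\psi=(-\pd_2\psi,\pd_1\psi)$:
\begin{equation}\label{halo}
(\text{halo model})\ \begin{cases}
\pd_t(\rho\vv)+\dive(\rho\vv\otimes\vv)+\nabla\Pi=\dive(2\mu\Def\vv)-\Delta\psi\nabla\psi&\text{in }\cU,\\
\pd_t\psi+\vv\cdot\nabla\psi=\eta\Delta\psi,\qquad\dive\vv=0&\text{in }\cU,\\
(\pd_t+\vv\cdot\nabla)(\rho,\mu,\eta)=0&\text{in }\cU,\\
\vv=0,\qquad\pd_\vN\psi=\cJ&\text{on }\cS.
\end{cases}
\end{equation}
Here $\Def\vv$ is the symmetric gradient. Formally, \eqref{halo} becomes \eqref{PV} when $\mu\to0$, when $(\rho,\eta)\to(1,0)$ in the plasma, and when $(\rho,\eta)\to(0,\infty)$ in the halo. The limit is singular, since $\vB$ belongs to $H^1$ whereas the limiting field jumps across $\Gamma_t$.

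\subsection{Backgrounds and Related Works}
The earlier results closest to ours fall into three groups.
\begin{itemize}
\item\textbf{The ideal problem}

For $\vH\equiv0$, and under the Rayleigh-Taylor sign condition
\begin{equation}\label{RT}
-\pd_\vn\big(p-\tfrac12|\vH|^2\big)>0\quad\text{on }\Gamma_t,
\end{equation}
a priori estimates are due to \textsc{Hao and Luo} \cite{HL14}, and local well-posedness to \textsc{Gu and Wang} \cite{GW} and to \textsc{Ifrim, Pineau, Tataru, and Taylor} \cite{IPTT}. Three-dimensional interfaces with non-collinear fields were treated by \textsc{Sun, Wang, and Zhang} \cite{SWZ} and by \textsc{Liu and Xin} \cite{LX}. Our starting point is the theorem of \textsc{Liu and Luo} \cite{LL} that \eqref{PV} is locally well-posed in Sobolev spaces when $|\vh|+|\vH|>0$ on $\Gamma_0$, whether or not \eqref{RT} holds. \textsc{Cai} \cite{Cai} has since constructed global solutions near a constant field with $\vH\equiv0$. All of these works deal with regular interfaces and take the ideal model as given.

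\item\textbf{The halo model}

Nonlinear fusion codes commonly represent the vacuum by a resistive fluid of low density. Their agreement with ideal free boundary theory has been tested numerically, for instance in \cite{FJS,King}. \textsc{Gerbeau and Le Bris} \cite{GL} constructed global weak solutions of incompressible MHD with variable density, viscosity and conductivity, building on \cite{DL,Lions}.

\item\textbf{Singular limits}

\textsc{Lee} \cite{Lee} proved the vanishing dissipation limit for free-surface MHD under \eqref{RT}, with equal viscosity and resistivity, and with a magnetic field that vanishes on the surface and in the vacuum (see also \cite{CD}). No surface current forms in that case. At a fixed wall, \textsc{Liu, Xie, and Yang} \cite{LXY} justified the Prandtl expansion for a non-vanishing tangential field, with viscosity and resistivity of the same order. \textsc{Pusateri} \cite{Pu} obtained the one-fluid limit of the two-phase Euler equations with surface tension.
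\end{itemize}
We know of no earlier rigorous derivation of \eqref{PV}, with a surface current, from resistive equations. Nor do we know of a uniqueness theorem for \eqref{PV} among solutions that have only finite energy.

\subsection{Dissipation of the Physical Energy}
Including the work of the wall current, the magnetic energy and the dissipation of \eqref{halo} are
\[
\Em(\psi)\coloneqq\frac12\int_\cU|\nabla\psi|^2-\int_\cS\cJ\psi,\qquad
D(t)\coloneqq\int_0^t\!\int_\cU 2\mu|\Def\vv|^2+\eta|\Delta\psi|^2 .
\]
For smooth solutions, testing with $\vv$ and $-\Delta\psi$ gives equality in \eqref{EI} below.

\begin{defi}\label{def weak}
Let $\rho_0,\mu_0,\eta_0$ be measurable and bounded between positive constants. Let $\psi_0\in H^1(\cU)$, and let $\vv_0\in L^2(\cU)$ be solenoidal and tangent to $\cS$. A \emph{weak solution} of \eqref{halo} on $[0,T]$ consists of a solenoidal $\vv\in L^\infty_tL^2\cap L^2_tH^1_0$, the bounded solutions $\rho,\mu,\eta$ of the transport equations, and a function $\psi\in L^2_tH^2\cap H^1_tL^2$ satisfying its equation and its initial and boundary conditions. We require, for a.e.\ $t$,
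\begin{gather}
\Big[\int_\cU\rho\vv\cdot\vxi\Big]_0^t=\int_0^t\!\int_\cU\rho\vv\cdot(\pd_t+\vv\cdot\nabla)\vxi+(\nabla\psi\otimes\nabla\psi-2\mu\Def\vv):\nabla\vxi,\label{mom}\\
\Big[\frac12\int_\cU\rho|\vv|^2+\Em(\psi)\Big]_0^t+D(t)\le-\int_0^t\!\int_\cS\psi\,\pd_t\cJ,\label{EI}
\end{gather}
where $\vxi$ is any solenoidal $C^1$ field that vanishes near $\cS$.
\end{defi}

Weak solutions exist for all such data and all $T$ (Appendix \ref{app A}). We use the following facts from the DiPerna-Lions theory (\cite{DL} and \cite[Ch.~2]{Lions}). A solenoidal $\vv\in L^2_tH^1_0$ has a flow $\vX$ such that $\vX(\cdot,y)$ is an absolutely continuous integral curve starting at $y$ for a.e.\ $y$, and $\vX(t,\cdot)$ is a measure-preserving bijection of $\cU$ up to null sets. Bounded solutions of the transport equation are unique and are constant along this flow. They converge in $C^0_tL^k$, $k<\infty$, if the velocities converge weakly in $L^2_tH^1_0$ and the data converge boundedly in $L^1$.

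\subsection{Analysis of Circular Flows}\label{sec circ}
We first state our two hypotheses. For a solution of \eqref{PV}, write $\vh=\nabla^\perp a$ and $\vH=\nabla^\perp A$ with $a=A=0$ on $\Gamma_t$. Let $j\coloneqq\Delta a$ be the current and $P\coloneqq p-\frac12|\vh|^2$ the \emph{gas pressure}. With $\Dt\coloneqq\pd_t+\vu\cdot\nabla$, the problem becomes
\begin{equation}\label{flux form}
\begin{gathered}
\Dt\vu+\nabla P+j\nabla a=0,\quad\Dt a=0\ \text{ in }\Omega_t;\qquad\Delta A=0\ \text{ in }\cV_t;\\
P=\tfrac12\big(|\nabla A|^2-|\nabla a|^2\big)\ \text{ on }\Gamma_t;\qquad\pd_\vN A=\cJ\ \text{ on }\cS.
\end{gathered}
\end{equation}
We shall assume, for $0\le t\le T$, that
\begin{align}
&a\le0\ \text{ in }\Omega_t\quad\text{and}\quad A>0\ \text{ in }\cV_t\cup\cS,\tag{H1}\label{H1}\\
&P>0\ \text{ in }\overline{\Omega_t}.\tag{H2}\label{H2}
\end{align}
The sign of $a$ is preserved in time. By the maximum principle and Hopf's lemma, \eqref{H1} therefore holds whenever $\curl\vh\ge0$ initially and $\cJ>0$. The field-free plasma $\vh\equiv0$ is allowed.

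Now let $\cU$ be the disk of radius $R_0>1$, let $\Omega_t$ be the unit disk, and set
\begin{equation}\label{circ}
\vu=\fV r\ve_\theta,\qquad\vh=\fH r\ve_\theta,\qquad\vH=\fK r^{-1}\ve_\theta,\qquad\cJ=\fK/R_0,
\end{equation}
with constants $\fV\in\mathbb R$ and $\fK>\fH\ge0$. These are the rotating flows of \cite{HL20,LL} with a vacuum field added. They satisfy \eqref{H1}, and
\[
2P=(\fK^2-\fH^2)r^2+(\fK^2+\fH^2-\fV^2)(1-r^2),\qquad
-\pd_\vn\big(p-\tfrac12|\vH|^2\big)=\fH^2-\fV^2-\fK^2<0 .
\]
Thus \eqref{H2} holds exactly when $\fV^2<\fK^2+\fH^2$, while \eqref{RT} fails for every member of the family. A theory based on \eqref{RT} would miss even the static pinch $\fV=0$.

\subsection{Main Results}
We call a solution of \eqref{PV} on $[0,T]$ \emph{regular} if $\Gamma_t$ sweeps out a $C^5$ surface and $\vu,\vh,p,\vH$ are $C^5$ in $(t,x)$ up to the boundaries of their domains. Condition \eqref{H2} forces $|\vH|>|\vh|$ on $\Gamma_t$, so \cite[Theorem 1.1]{LL}, with a large Sobolev index, provides such solutions locally in time. We denote the flow of $\vu$ by $\oX$, and put
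\[
\Psi\coloneqq a\one_{\Omega_t}+A\one_{\cV_t},\qquad\oB\coloneqq\nabla^\perp\Psi=\vh\one_{\Omega_t}+\vH\one_{\cV_t}.
\]
The subscript $0$ indicates values at $t=0$. The plasma of a weak solution is the set $\Sigma_t\coloneqq\vX(t,\Omega_0)$.

\subsubsection{The ideal limit}
One parameter $\lambda$, which plays the role of the skin depth, measures the distance of the data from the ideal regime:
\begin{subequations}\label{data}
\begin{gather}
\rho_0\ge\tfrac12\ \text{ and }\ \eta_0\le\lambda^2\ \text{ in }\Omega_0,\qquad\|\psi_0-\Psi_0\|_{L^\infty(\cU)}\le\lambda,\qquad\int_{\{\Psi_0>\lambda\}}\frac1{\eta_0}\le\lambda,\\
\int_\cU\frac{(\rho_0-\one_{\Omega_0})^2}{\rho_0}+\mu_0+\rho_0|\vv_0-\one_{\Omega_0}\vu_0|^2+|\nabla(\psi_0-\Psi_0)|^2\le\lambda.
\end{gather}
\end{subequations}

\begin{theorem}\label{thm limit}
Fix a regular solution of \eqref{PV} on $[0,T]$ that satisfies \eqref{H1} and \eqref{H2}. There are constants $\lambda_0,C>0$, depending only on this solution, $\cU$ and $T$, with the following property. If \eqref{data} holds with $0<\lambda\le\lambda_0$, then every weak solution of \eqref{halo} satisfies, for a.e.\ $t\in[0,T]$,
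\begin{gather}
\int_{\Omega_0}\big(|\vX-\oX|^2+|\pd_t\vX-\pd_t\oX|^2\big)+\int_\cU\dist(x,\Gamma_t)|\vB-\oB|^2+D(T)\le C\lambda,\label{main1}\\
|\Sigma_t\triangle\Omega_t|+\|\sqrt\rho\,\vv-\one_{\Omega_t}\vu\|_{L^2(\cU)}^2+\|\vB-\oB\|_{L^2(\cU)}^2\le C\lambda^{1/2}.\label{main2}
\end{gather}
\end{theorem}

\begin{remark}
In the basic example, $(\rho_0,\eta_0)=(1,\varepsilon)$ in $\Omega_0$, $(\rho_0,\eta_0)=(\delta,1/\sigma)$ in $\cV_0$, $\mu_0=\nu$, $\psi_0=\Psi_0$, and $\vv_0$ is a fixed extension of $\vu_0$. Then \eqref{data} holds with
\[
\lambda=\sqrt\varepsilon+C(\delta+\sigma+\nu).
\]
The four parameters may tend to zero at arbitrary rates. In particular, the magnetic Prandtl number $\nu/\varepsilon$ is unrestricted. Smooth profiles and rough perturbations of the data are covered as well. Neither $T$ nor the regular solution has to be small.
\end{remark}

\subsubsection{The Ohmic heating}
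The order $\lambda$ in \eqref{main1} cannot be improved.

\begin{theorem}\label{thm ohm}
In Theorem \ref{thm limit}, assume also that $\eta_0\ge\beta\lambda^2$ in $\cU$ for some $\beta>0$. After decreasing $\lambda_0$, there is $c>0$, with the same dependence as $C$, such that
\[
c\beta\lambda\le\int_0^T\!\int_\cU\eta|\curl\vB|^2\le C\lambda .
\]
\end{theorem}

\begin{remark}
In the basic example with $\delta,\sigma,\nu=O(\sqrt\varepsilon)$, every weak solution thus dissipates an amount of energy comparable to $\sqrt\varepsilon$. Whatever instabilities occur inside the current layer, they cannot change this order.
\end{remark}

\subsubsection{Weak-strong uniqueness}
We next consider the ideal problem, with a true vacuum and no regularity of the interface.

\begin{defi}\label{def ideal}
A \emph{finite-energy solution} of \eqref{PV}, with initial domain $\Omega_0$, flux $\Psi_0$ and velocity $\vv_0\in L^2(\Omega_0)$, is a triple $(\vX,\vv,\psi)$ with the following properties.
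\begin{itemize}
\item $\vX\in H^1_tL^2(\Omega_0)$, $\vX(0,y)=y$, and $\pd_t\vX=\vv(t,\vX)$. The map $\vX(t,\cdot)$ sends Lebesgue measure on $\Omega_0$ to Lebesgue measure on a measurable set $\Sigma_t\subset\cU$.
\item $\psi\in L^\infty_tH^1(\cU)$. For a.e.\ $t$, one has $\psi(t,\vX)=a_0$ a.e.\ in $\Omega_0$, and $\int_\cU\nabla\psi\cdot\nabla\xi=\int_\cS\cJ\xi$ for each $\xi\in H^1(\cU)$ that vanishes a.e.\ on $\Sigma_t$.
\item \eqref{mom} and \eqref{EI} hold with $\rho=\one_{\Sigma_t}$, $\mu=0$, $D=0$ and $\psi_0=\Psi_0$.
\end{itemize}
\end{defi}

The second item says that the flux is frozen into the plasma and that the vacuum carries no current. Regular solutions belong to this class, by integration by parts.

\begin{theorem}\label{thm ws}
Fix a regular solution as in Theorem \ref{thm limit}. Every finite-energy solution with the same $\Omega_0$ and $\Psi_0$ satisfies, for a.e.\ $t\in[0,T]$,
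\[
\int_{\Omega_0}\big(|\vX-\oX|^2+|\pd_t\vX-\pd_t\oX|^2\big)+\int_\cU\dist(x,\Gamma_t)|\vB-\oB|^2\le C\|\vv_0-\vu_0\|_{L^2(\Omega_0)}^2 .
\]
In particular, the two solutions coincide if $\vv_0=\vu_0$.
\end{theorem}

\begin{prop}\label{prop cav}
If $\fV^2>\fK^2+\fH^2$, then the initial data of \eqref{circ} have a second finite-energy solution on a short time interval. It conserves energy, and a cavity opens at the origin.
\end{prop}

\begin{remark}
For the flows \eqref{circ}, positivity of the gas pressure is therefore the threshold for weak-strong uniqueness, with only the case $\min P=0$ left undecided. We do not claim that \eqref{H1} or \eqref{H2} is necessary in Theorem \ref{thm limit}. The proofs rely on the scalar flux function and are restricted to two dimensions.
\end{remark}

\subsection{Crucial Strategies}
We use the relative energy method of \textsc{Dafermos} \cite{Da}, which \textsc{Fischer and Hensel} \cite{FH} developed for viscous interfaces with surface tension. As in the work of \textsc{Brenier} \cite{Br}, the pressure of the regular solution serves as a multiplier. Its current serves as a multiplier for the frozen flux, in the spirit of the energy-Casimir method \cite{HMRW}. The resulting potential energy resembles the two-phase functional of \textsc{Alt, Caffarelli, and Friedman} \cite{ACF}, and we expand it by a calibration argument (cf.\ \cite{ABD}).

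The difficulty is that nothing bounds the perimeter of $\Sigma_t$, and $\vB$ is not tangent to its boundary. We therefore take as the approximate interface a level set $\{\psi=\kappa\}$, with $\kappa$ a large multiple of $\lambda$. The field $\vB$ is compared with an extension of $\vh$ below this level, and with an extension of $\vH$ above it. An exact identity then removes the first-order terms caused by the surface current. Three errors remain.
\begin{itemize}
\item Halo lying below the level costs energy in proportion to its area, because $P>0$.
\item Plasma can rise above the level only through Ohmic dissipation, which controls its area.
\item The Rayleigh-Taylor term may be negative. A nonlinear trace inequality, valid for every $H^1$ flux function, shows that it is of lower order. This is the finite-energy counterpart of the magnetic stabilization found in \cite{LL}.
\end{itemize}

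The identity is derived in \S\ref{sec rel}, and the trace inequality in \S\ref{sec tech}. In \S\ref{sec apriori} we prove the propagation and coercivity estimates. These three sections do not use the equations of the weak solution. The theorems are proved in \S\ref{sec conv}, and Proposition \ref{prop cav} in Appendix \ref{app B}.

\section{The Relative Potential Energy}\label{sec rel}
From now on, a regular solution satisfying \eqref{H1} and \eqref{H2} is fixed. The positive constants $c,C$, and those implicit in $\lesssim$, depend only on this solution, $\cU$ and $T$. Any further dependence is shown by a subscript. Integrals are over $\cU$ unless marked otherwise, $\|\cdot\|$ is the norm of $L^2(\cU)$, and $g_\pm\coloneqq\max(\pm g,0)$.

\subsection{Extensions of the Regular Solution}
By \eqref{flux form}, \eqref{H1} and \eqref{H2},
\begin{equation}\label{jump}
\pd_\vn A=|\vH|>|\vh|=\pd_\vn a\quad\text{on }\Gamma_t.
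\end{equation}
Using extension operators and cutoffs, we extend $\vu,a,A,P$ to $C^4$ functions on $[0,T]\times\overline\cU$ such that
\[
\dive\vu=0,\qquad\vu=0\text{ and }a=A\text{ near }\cS,\qquad A<0\text{ in }\Omega_t,\qquad P\ge c.
\]
For $\vu$ one extends a stream function, and for $A$ one uses \eqref{jump}. The symbols $j=\Delta a$, $\Dt$ and $\oX$ now refer to the extensions. Note that $|A|$ is comparable to $\dist(\cdot,\Gamma_t)$, so that $|\{|A|<\gamma\}|\lesssim\gamma$ for all $\gamma>0$. Define
\[
q\coloneqq\tfrac12|\nabla A|^2-\tfrac12|\nabla a|^2-P-ja .
\]
The functions $q$, $a$ and $A$ vanish on $\Gamma_t$. So do their material derivatives, since $\Gamma_t$ moves with $\vu$. Each quantity below is Lipschitz and, by this observation or by \eqref{flux form}, vanishes where the corresponding right-hand side does. Hence
\begin{equation}\label{ext}
\begin{gathered}
|\Delta A|+|\Dt\Delta A|\lesssim A_-,\qquad|\nabla\Dt a|+|\Dt\vu+\nabla P+j\nabla a|\lesssim A_+,\\
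|a-A|+|q|+|\Dt q|\lesssim|A| .
\end{gathered}
\end{equation}
Since $\nabla A\ne0$ on $\Gamma_t$, we can also write
\begin{equation}\label{def f}
\Dt A=fA,\qquad |f|+|\nabla f|\lesssim1 .
\end{equation}

\subsection{An Exact Identity}
Fix $t$ and omit it from $\Omega_t,\Gamma_t,\cV_t$. A \emph{state} is a pair $(\phi,\Sigma)$, where $\phi\in H^1(\cU)$ and $\Sigma\subset\cU$ is measurable with $|\Sigma|=|\Omega|$. We write
\[
\chi\coloneqq\one_\Sigma,\qquad\theta\coloneqq\one_{\{\phi>0\}},\qquad\cB\coloneqq\Sigma\cap\{\phi>0\},\qquad\cC\coloneqq\{\phi\le0\}\setminus\Sigma,
\]
so that $\chi+\theta-1=\one_\cB-\one_\cC$. The relative potential energy of the state is
\begin{equation}\label{def W}
W\coloneqq\Em(\phi)+\int\chi\big(j(\phi-a)-P\big)-\overline W(t),
\end{equation}
where $\overline W(t)$ is chosen so that $W=0$ for the state $(\Psi,\Omega)$. The errors to be controlled are
\begin{gather*}
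E\coloneqq\int\theta|\nabla(\phi-A)|^2+(1-\theta)|\nabla(\phi-a)|^2,\qquad I\coloneqq\int|\theta-\one_\cV||A|,\\
L\coloneqq\|\chi(\phi-a)\|^2+\|\chi A_+\|^2+\|\chi-\one_\Omega\|_*^2,\qquad M\coloneqq E+I+|\cB|+|\cC|+L .
\end{gather*}
Here $\|\cdot\|_*$ is the norm dual to $W^{1,\infty}(\cU)$.

\begin{lemma}
Every state satisfies
\begin{equation}\label{identity}
W=\frac12E-\int\phi_+\Delta A+\int(\one_\cB-\one_\cC)\big(j(\phi-a)-P\big)+\int(\one_\cV-\theta)q .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\phi_+=\theta\nabla\phi$ and $\nabla\phi_-=-(1-\theta)\nabla\phi$ a.e. Completing the squares,
\[
\frac12\int|\nabla\phi|^2=\frac12E+\int\nabla\phi_+\cdot\nabla A-\nabla\phi_-\cdot\nabla a-\frac12\int\theta|\nabla A|^2+(1-\theta)|\nabla a|^2 .
\]
Since $\pd_\vN A=\pd_\vN a=\cJ$, the middle integral equals $\int_\cS\cJ\phi-\int\phi_+\Delta A-\int(1-\theta)j\phi$. Insert this and $\chi=(\one_\cB-\one_\cC)+(1-\theta)$ into \eqref{def W}:
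\[
W+\overline W=\frac12E-\int\phi_+\Delta A+\int(\one_\cB-\one_\cC)\big(j(\phi-a)-P\big)+\int(1-\theta)q-\frac12\int|\nabla A|^2 .
\]
For the state $(\Psi,\Omega)$ we have $\theta=\one_\cV$ by \eqref{H1}, and the first three terms on the right vanish. Thus $\overline W=\int_\Omega q-\frac12\int|\nabla A|^2$, which is $C^1$ in $t$. Subtraction gives \eqref{identity}.
\end{proof}

\section{Technical Preparations}\label{sec tech}
\subsection{Basic Estimates}
For a given state, put
\[
w\coloneqq\phi-\Psi,\qquad N\coloneqq\|w\|_{H^1(\cU)},\qquad z\coloneqq\phi_+-A,\qquad F\coloneqq\tfrac12(z^2-A_-^2).
\]
Condition \eqref{H1} gives
\begin{equation}\label{wrong side}
|w|=\phi+|a|\ \text{ on }\{\phi>0\}\cap\Omega,\qquad|w|=|\phi|+A\ \text{ on }\{\phi\le0\}\cap\cV .
\end{equation}
In particular, $|\phi-a|\lesssim|w|$ on $\{\phi\le0\}$ by \eqref{ext}. The function $F$ equals $\frac12z^2$ in $\cV$ and $\frac12\phi_+^2+\phi_+|A|$ in $\Omega$. Therefore $F\ge\phi_+A_-\ge0$. Moreover $F\in W^{1,1}(\cU)$, and
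\begin{equation}\label{grad F}
\nabla z=\theta\nabla(\phi-A)-(1-\theta)\nabla A,\qquad\nabla F=\theta z\nabla(\phi-A)+|\theta-\one_\cV||A|\nabla A .
\end{equation}
For the second formula, use that $z=-A$ where $\theta=0$, and that $(\one_\cV-\theta)A=|\theta-\one_\cV||A|$.

\begin{lemma}
Every state satisfies
\begin{gather}
\int|\theta-\one_\cV|\lesssim I^{1/2},\qquad\int|A||\nabla w|^2\lesssim M,\qquad N^2\lesssim\|\nabla w\|^2+L\lesssim M+M^{1/2},\label{b1}\\
\int_\cO\big(|w|+w^2\big)\le C_k\min(M,M^{9/8})\quad\text{whenever }|\cO|\le kM,\label{b2}\\
|\{\phi\le0,\ A\ge\ell\}|\lesssim\ell^{-8}M^2\quad\text{if }M\le1\text{ and }\ell>0,\label{b3}\\
\int\big(F+\theta z^2\big)\lesssim M .\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
For each $\gamma>0$ we have $\int|\theta-\one_\cV|\le C\gamma+I/\gamma$, which gives the first bound. Pointwise,
\[
|\nabla w|^2\lesssim\theta|\nabla(\phi-A)|^2+(1-\theta)|\nabla(\phi-a)|^2+|\theta-\one_\cV| .
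\]
Since $|\Sigma|$ is fixed, Poincar\'e's inequality gives $N\lesssim\|\nabla w\|+\|\chi w\|$. Also $|w|\le|\phi-a|+CA_+$ by \eqref{ext}, so $\|\chi w\|^2\lesssim L$. This proves \eqref{b1}.

If $M\ge1$, then \eqref{b2} follows from $N+N^2\lesssim M$. If $M\le1$, then $\|w\|_{L^8}\lesssim N\lesssim M^{1/4}$, and H\"older's inequality bounds the integral by $C|\cO|^{7/8}M^{1/4}+C|\cO|^{3/4}M^{1/2}$. The set in \eqref{b3} lies in $\{|w|\ge\ell\}$ by \eqref{wrong side}, so Chebyshev's inequality in $L^8$ applies.

Finally, fix a small $\ell_0>0$ with $|\{A\le-\ell_0\}|\ge c$. On this set $F\lesssim\theta(|w|+w^2)$, and the part of it where $\theta=1$ has area at most $I/\ell_0$. By \eqref{b2}, the integral of $F$ over this set is $\lesssim M$. Poincar\'e's inequality in $W^{1,1}$ and \eqref{grad F} now give $\int F\lesssim M+M^{1/2}\|\theta z\|$. Since $\|\theta z\|^2\le2\int F+CI$, \eqref{b4} follows.
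\end{proof}

\subsection{A Nonlinear Trace Inequality}
After decreasing $\ell_0\le\frac14$, the collar $\{|A|<3\ell_0\}$ has coordinates $(s,r)\in\mathbb T\times(-3\ell_0,3\ell_0)$ with $r=A$. They are obtained by following the flow of $\nabla A/|\nabla A|^2$ from $\Gamma$. The coordinate map and its inverse are bounded in $C^2$, uniformly in $t$. Set
\[
I_\ell\coloneqq\int_{\{|A|<2\ell\}}\big(|\theta-\one_\cV||A|+F\big).
\]

\begin{lemma}\label{lem trace}
If $0<\ell\le\ell_0$ and $M\le1$, then
\[
I_\ell\le C\ell E+C_\ell(L+M^2),
\]
where $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Let $R\coloneqq\theta\,\pd_r(\phi-A)=\theta(\pd_r\phi-1)$, so that $\iint R^2\,ds\,dr\lesssim E$.

\emph{Step 1: normal lines.} By \eqref{grad F}, $\pd_rF=zR+|\theta-\one_\cV||r|$ on almost every line $s=\mathrm{const}$. On such a line, take $r_1\in(2\ell,3\ell)$ and let
\[
G\coloneqq\sup_{-2\ell\le r\le r_1}F+\int_{-2\ell}^{r_1}|\theta-\one_\cV||r|\,dr .
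\]
Integrate $\pd_rF$ from $r$ to $r_1$. As $F\ge0$, each of the two terms of $G$ is at most $\frac12z(s,r_1)^2+\int_{-2\ell}^{r_1}\theta|z||R|\,dr$. The relation $z^2=2F+r_-^2$ gives $\int_{-2\ell}^{r_1}\theta z^2\,dr\le10\ell G$. Young's inequality then yields $G\le2z(s,r_1)^2+C\ell\int R^2\,dr$. Integrating in $s$ and averaging in $r_1$, we get
\[
I_\ell\lesssim\ell E+\frac1\ell\iint_{\{2\ell<r<3\ell\}}z^2\,ds\,dr .
\]
By \eqref{grad F} and \eqref{b3}, the integral of $|\nabla z|^2$ over the band $\{2\ell<r<3\ell\}$ is at most $CE+C_\ell M^2$. Let $m(s)\coloneqq\ell^{-1}\int_{2\ell}^{3\ell}z\,dr$. Poincar\'e's inequality in $r$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{t1}
I_\ell\le C\|m\|_{L^2(\mathbb T)}^2+C\ell E+C_\ell M^2,\qquad\|\pd_sm\|_{L^2(\mathbb T)}^2\le C\ell^{-1}E+C_\ell M^2 .
\end{equation}

\emph{Step 2: a weak bound for $m$.} Let $\omega(r)$ equal $1$ for $|r|\le2\ell$, vanish for $|r|\ge3\ell$, and be affine in between. Multiply the identity $\pd_r(\phi_+-r_+)=R+\theta-\one_\cV$ by $\omega(r)g(s)$, where $g\in W^{1,\infty}(\mathbb T)$, and integrate by parts in $r$:
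\[
\int_{\mathbb T}gm\,ds=\iint\omega gR\,ds\,dr+\iint\omega g(\theta-\one_\cV)\,ds\,dr+\frac1\ell\iint_{\{-3\ell<r<-2\ell\}}g\phi_+\,ds\,dr .
\]
The first term is at most $C(\ell E)^{1/2}\|g\|_{L^2}$. In the second, write $\theta-\one_\cV=(\one_\Omega-\chi)+\one_\cB-\one_\cC$. The Jacobian of the coordinates is Lipschitz, so this term is at most $C_\ell(L^{1/2}+M)\|g\|_{W^{1,\infty}}$. In the third, $\phi_+\le|w|$ and the integrand is supported in a set of area at most $I/\ell$, so \eqref{b2} applies. Altogether,
\begin{equation}\label{t2}
\Big|\int_{\mathbb T}gm\,ds\Big|\le C(\ell E)^{1/2}\|g\|_{L^2}+C_\ell(L^{1/2}+M)\|g\|_{W^{1,\infty}} .
\end{equation}

\emph{Step 3: frequency splitting.} Take for $g$ the sum of the Fourier modes of $m$ with frequency at most $1/\ell$. Then $\|g\|_{W^{1,\infty}}\le C_\ell\|g\|_{L^2}$, and \eqref{t2} gives $\|g\|_{L^2}^2\le C\ell E+C_\ell(L+M^2)$. The remaining modes satisfy $\|m-g\|_{L^2}^2\le\ell^2\|\pd_sm\|_{L^2}^2$. The lemma follows from \eqref{t1}.
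\end{proof}

\section{A Priori Estimates}\label{sec apriori}
Given a state at time $t$, transport $\phi$ and $\Sigma$ to nearby times by the flow of $\vu$. Let $Q$ be the derivative of $W$ along this family, evaluated at $t$. The flow preserves area and is the identity near $\cS$, so \eqref{def W} gives
\begin{equation}\label{def Q}
Q=-\int\nabla\phi\otimes\nabla\phi:\nabla\vu-\int_\cS\phi\,\pd_t\cJ+\int\chi\big((\phi-a)\Dt j-j\Dt a-\Dt P\big)-\overline W'(t).
\end{equation}
We also write
\[
\cA(\phi;\xi)\coloneqq\int\nabla\phi\cdot\nabla\xi-\int_\cS\cJ\xi .
\]
This equals $-\int\xi\Delta\phi$ if $\phi\in H^2(\cU)$ and $\pd_\vN\phi=\cJ$. The aim of this section is the following proposition.

\begin{prop}\label{prop main}
For each $t\in[0,T]$, every state satisfies:
\begin{itemize}
\item\textbf{Propagation estimate:}
\begin{equation}\label{propag}
|Q+\cA(\phi;f\phi_+)|\le CM;
\end{equation}
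\item\textbf{Energy coercivity:}
\begin{equation}\label{coerc}
cM\le W+C(L+|\cB|).
\end{equation}
\end{itemize}
\end{prop}

\subsection{Propagation Estimate}
We compute $Q$ a second time, by differentiating \eqref{identity}. In the Lagrangian coordinates of $\vu$, the functions $\phi,\theta,\one_\cB,\one_\cC,\one_\cV$ do not depend on time. Only the regular solution and the coordinate map are differentiated, which is legitimate for $\phi\in H^1$. With $\Def\vu[\ve]\coloneqq\ve\otimes\ve:\nabla\vu$, we obtain
\begin{align*}
Q={}&-\int\theta\,\Def\vu[\nabla(\phi-A)]-\int(1-\theta)\,\Def\vu[\nabla(\phi-a)]\\
&-\int(1-\theta)\nabla(\phi-a)\cdot\nabla\Dt a-\int\phi_+\Dt\Delta A+\int(\one_\cV-\theta)\Dt q\\
&+\int(\one_\cB-\one_\cC)\big((\phi-a)\Dt j-j\Dt a-\Dt P\big)\\
&-\int\theta\nabla(\phi-A)\cdot\nabla\Dt A .
\end{align*}
The first line is $O(E)$. By \eqref{ext}, the three terms of the second line are $O(E+I)$, $O(\int F)$ and $O(I)$. The third line is bounded by $C\int_{\cB\cup\cC}(1+|w|)$. All of these are $O(M)$ by \eqref{b2} and \eqref{b4}.

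For the last line, \eqref{def f} gives $\Dt A=f\phi_+-fz$. The line therefore equals
\[
-\int\nabla(\phi-A)\cdot\nabla(f\phi_+)+\int\theta\nabla z\cdot\nabla(fz)
=-\cA(\phi;f\phi_+)-\int f\phi_+\Delta A+\int\theta\nabla z\cdot\nabla(fz).
\]
The last two integrals are $O(\int F)$ and $O(E+\|\theta z\|^2)$. By \eqref{b4}, this proves \eqref{propag}.

\subsection{Energy Coercivity}
\subsubsection{States far from the regular solution}
We first show that, for each $\tau>0$,
\begin{equation}\label{far}
c_\tau M\le W+C_\tau(L+|\cB|)\qquad\text{if }M\ge\tau .
\end{equation}
For $0<\gamma\le1$, test $\chi-\one_\Omega$ with the truncation of $A/\gamma$ to $[-1,1]$. This gives $|\Sigma\triangle\Omega|\lesssim\gamma+L^{1/2}/\gamma$, and hence $|\Sigma\triangle\Omega|\lesssim L^{1/4}$. By H\"older's inequality and the trace inequality in $\Omega$,
\[
\|w\|_{L^2(\Omega)}^2\le L+|\Omega\setminus\Sigma|^{1/2}\|w\|_{L^4}^2\lesssim L+L^{1/8}N^2,\qquad\|w\|_{L^2(\Gamma)}^2\lesssim\|w\|_{L^2(\Omega)}N .
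\]
Expanding \eqref{def W} around $\Psi$ gives
\begin{equation}\label{expand}
W=\frac12\|\nabla w\|^2-\int_\Omega jw-\int_\Gamma(|\vH|-|\vh|)w+\int\chi j(\phi-a)-\int(\chi-\one_\Omega)P .
\end{equation}
The last four terms are bounded by $C(L^{1/2}+L^{1/16}N+L^{1/4}N^{1/2}+L^{1/32}N)$. By \eqref{b1} and Young's inequality, $W\ge cN^2-C(L+L^{1/16})$. Thus
\begin{equation}\label{far1}
cN^2\le W+\gamma+C_\gamma L\qquad\text{for every }\gamma>0 .
\end{equation}
Next, $E\lesssim N^2+\int|\theta-\one_\cV|$, and for $0<\gamma'\le1$ we have the inclusions
\begin{gather*}
\{\phi>0\}\cap\Omega\subset\cB\cup(\Omega\setminus\Sigma),\qquad\{\phi\le0\}\cap\cV\subset\{0<A<\gamma'\}\cup\{|w|\ge\gamma'\},\\
\cC\subset(\overline\Omega\setminus\Sigma)\cup(\{\phi\le0\}\cap\cV).
\end{gather*}
Consequently $M\lesssim\gamma'+(N/\gamma')^2+L+L^{1/4}+|\cB|$. For small $\gamma'$ this gives $M\le\tau/4+C_\tau(N^2+L+|\cB|)$. Insert \eqref{far1}, with $\gamma$ so small that its contribution is at most $\tau/4$. Since $\tau/2\le M/2$, we obtain \eqref{far}.

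\subsubsection{States close to the regular solution}
Let $M\le1$ and $0<\ell\le\ell_0$. Constants without a subscript do not depend on $\ell$. The set $\cO\coloneqq\{\phi>0,\ A\le-\ell\}$ has area at most $M/\ell$, so \eqref{wrong side} and \eqref{b2} give
\begin{equation}\label{deep}
\int_\cO(\phi+|a|)\le C_\ell M^{9/8}.
\end{equation}
We estimate the terms of \eqref{identity} in turn. By \eqref{ext}, \eqref{deep} and $\phi_+A_-\le F$,
\begin{equation}\label{c1}
\Big|\int\phi_+\Delta A\Big|\le CI_\ell+C_\ell M^{9/8}.
\end{equation}
We have $P\ge c$, while $|\phi-a|\lesssim|w|$ on $\cC$ and $|\phi-a|\lesssim1+|w|$ on $\cB$. So \eqref{b2} yields
\begin{equation}\label{c2}
\int(\one_\cB-\one_\cC)\big(j(\phi-a)-P\big)\ge c|\cC|-C|\cB|-CM^{9/8}.
\end{equation}
On the vacuum side, \eqref{ext} and \eqref{b3} yield
\begin{equation}\label{c3}
\int_\cV(1-\theta)(|q|+A)\le CI_\ell+C_\ell M^2 .
\end{equation}

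It remains to treat $\{\phi>0\}\cap\Omega$. Let $\zeta$ be a Lipschitz function of $A$ with values in $[0,1]$, equal to $1$ for $A\ge-\ell$ and to $0$ for $A\le-2\ell$. Define
\begin{align*}
Z&\coloneqq\tfrac12|\nabla(\phi-A)|^2-q+(1-\zeta)\nabla A\cdot\nabla\phi\\
&\phantom{:}=\tfrac12|\nabla\phi-\zeta\nabla A|^2+\tfrac12(1-\zeta^2)|\nabla A|^2-q .
\end{align*}
The field $(1-\zeta)\nabla A$ has compact support in $\Omega$. By \eqref{deep}, the added term therefore satisfies
\[
\Big|\int_\Omega\theta(1-\zeta)\nabla A\cdot\nabla\phi\Big|=\Big|\int_\Omega\phi_+\dive\big((1-\zeta)\nabla A\big)\Big|\le C_\ell M^{9/8}.
\]
Where $-2\ell<A<0$, the inequality $(1-\zeta)^2\le1-\zeta^2$ and \eqref{ext} give
\[
Z\ge\tfrac14|\nabla(\phi-A)|^2-C|A| .
\]
Where $A\le-2\ell$, we use $P\ge c$ once more:
\[
Z=\tfrac12|\nabla\phi|^2+P+\tfrac12|\nabla a|^2+ja\ge c\big(|\nabla(\phi-A)|^2+|A|\big)-C|a| .
\]
Together with \eqref{deep}, these bounds show that
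\begin{equation}\label{c4}
\int_\Omega\theta\big(\tfrac12|\nabla(\phi-A)|^2-q\big)\ge c\int_\Omega\theta\big(|\nabla(\phi-A)|^2+|A|\big)-CI_\ell-C_\ell M^{9/8}.
\end{equation}

Inserting \eqref{c1}--\eqref{c4} into \eqref{identity}, we get
\[
W\ge c(E+I+|\cC|)-CI_\ell-C|\cB|-C_\ell M^{9/8}.
\]
Lemma \ref{lem trace} turns this into
\[
W+C_\ell(L+|\cB|)\ge\big(c-C\ell-C_\ell M^{1/8}\big)M .
\]
Choose $\ell$ with $C\ell\le c/4$, and then $\tau\le1$ with $C_\ell\tau^{1/8}\le c/4$. This proves \eqref{coerc} for $M\le\tau$, and \eqref{far} covers $M\ge\tau$. The proof of Proposition \ref{prop main} is complete.

\section{Convergence and Uniqueness}\label{sec conv}
Take a weak solution as in Theorem \ref{thm limit}. For a constant $\Lambda\ge1$ to be chosen, put $\kappa\coloneqq(\Lambda+1)\lambda$ and assume $\kappa\le1$. We apply the preceding sections to the states
\[
(\phi,\Sigma)=(\psi(t)-\kappa,\ \Sigma_t).
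\]
Subtracting a constant from $\psi$ changes neither \eqref{halo} nor \eqref{EI}. Until $\Lambda$ is fixed, constants do not depend on it. Let
\[
K(t)\coloneqq\frac12\int\rho|\vv-\vu|^2 .
\]
The functions $\chi,\rho,\mu,\eta$ are carried by the same measure-preserving flow. Hence \eqref{data} implies, at all times,
\begin{equation}\label{coeff}
\rho\ge\tfrac12\ \text{ and }\ \eta\le\lambda^2\ \text{ on }\Sigma_t,\qquad\int\frac{(\rho-\chi)^2}\rho+\mu\le\lambda .
\end{equation}

\subsection{Estimates along Particle Paths}
\begin{lemma}\label{lem paths}
For $t\in[0,T]$,
\begin{gather}
|\cB|\le T\Lambda^{-2}D(t),\qquad\int\frac{\phi_+^2}\eta\lesssim\lambda+D(t),\label{p1}\\
L+\int_{\Omega_0}|\vX-\oX|^2\lesssim\kappa^2+\lambda^2D(t)+\int_0^tK .\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
For each $t$ and a.e.\ $y\in\cU$,
\begin{equation}\label{ohm}
\phi(t,\vX(t,y))=\phi_0(y)+Y(t,y),\qquad Y(t,y)\coloneqq\int_0^t\eta_0(y)\Delta\psi(t',\vX(t',y))\,dt' .
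\end{equation}
To see this, approximate $\psi$ by smooth functions in $H^1((0,T)\times\cU)$ and apply the chain rule along the flow. One can pass to the limit in $L^1(dy)$, because $\vv\in L^2_{t,x}$ and the flow preserves measure. By the Cauchy-Schwarz inequality,
\[
\int Y^2/\eta_0\le TD(t),\qquad\int_{\Omega_0}Y^2\le T\lambda^2D(t).
\]
By \eqref{data}, $\phi_0\le\Psi_0-\Lambda\lambda$. Since $\Psi_0\le0$ in $\Omega_0$, a particle can lie in $\cB$ only if $Y>\Lambda\lambda$. Chebyshev's inequality gives the first bound in \eqref{p1}. Furthermore, $(\phi_0)_+$ is bounded and vanishes outside $\{\Psi_0>\lambda\}$. So $\int(\phi_0)_+^2/\eta_0\lesssim\lambda$, and the second bound follows from \eqref{ohm}.

Next,
\begin{equation}\label{lag vel}
|\pd_t\vX-\pd_t\oX|\le|\vv-\vu|(t,\vX)+C|\vX-\oX| .
\end{equation}
Gronwall's inequality and \eqref{coeff} give $\int_{\Omega_0}|\vX-\oX|^2\lesssim\int_0^tK$. For $y\in\Omega_0$ we have $a(t,\oX)=a_0$ and $A(t,\oX)<0$. Therefore
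\[
|\phi-a|(t,\vX)\le|Y|+2\kappa+C|\vX-\oX|,\qquad A_+(t,\vX)\lesssim|\vX-\oX| .
\]
Finally, $\int(\chi-\one_{\Omega_t})g=\int_{\Omega_0}\big(g(\vX)-g(\oX)\big)$ for Lipschitz $g$. These three relations bound the three terms of $L$.
\end{proof}

\subsection{The Relative Energy Inequality}
Take $\vxi=\vu$ in \eqref{mom} and subtract the result from \eqref{EI}. Then add the identity
\[
\Big[\frac12\int\rho|\vu|^2\Big]_0^t=\int_0^t\!\int\rho\vu\cdot(\pd_t+\vv\cdot\nabla)\vu .
\]
This gives
\begin{align*}
\big[K+\Em(\phi)\big]_0^t+D(t)\le{}&-\int_0^t\!\int\rho(\vv-\vu)\cdot\big(\Dt\vu+((\vv-\vu)\cdot\nabla)\vu\big)\\
&+\int_0^t\!\int(2\mu\Def\vv-\nabla\phi\otimes\nabla\phi):\nabla\vu-\int_0^t\!\int_\cS\phi\,\pd_t\cJ .
\end{align*}
By \eqref{ohm} and the chain rule along particle paths,
\begin{align*}
\Big[\int\chi\big(j(\phi-a)-P\big)\Big]_0^t={}&\int_0^t\!\int\chi\big((\phi-a)\Dt j-j\Dt a-\Dt P+j\eta\Delta\phi\big)\\
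&+\int_0^t\!\int\chi(\vv-\vu)\cdot\big((\phi-a)\nabla j-j\nabla a-\nabla P\big).
\end{align*}
Adding the two relations and recalling \eqref{def Q}, we find for a.e.\ $t$ that
\begin{equation}\label{REI}
\big[K+W\big]_0^t+D(t)\le\int_0^t(Q+\mathfrak R),
\end{equation}
where
\begin{align*}
\mathfrak R\coloneqq{}&-\int\rho\,\Def\vu[\vv-\vu]+\int\chi(\vv-\vu)\cdot\big((\phi-a)\nabla j-(\Dt\vu+\nabla P+j\nabla a)\big)\\
&-\int(\rho-\chi)(\vv-\vu)\cdot\Dt\vu+\int2\mu\Def\vv:\nabla\vu+\int\chi j\eta\Delta\phi .
\end{align*}
By \eqref{ext} and \eqref{coeff}, the first line of $\mathfrak R$ is at most $C(K+L)$. By \eqref{coeff} and Young's inequality, the second is at most $\frac14D'+C(K+\lambda)$. The propagation estimate \eqref{propag} and \eqref{p1} give
\[
Q\le CM+\int f\phi_+\Delta\phi\le CM+\tfrac14D'+C\int\frac{\phi_+^2}\eta\le\tfrac14D'+C(M+D+\lambda).
\]
At $t=0$, \eqref{data} gives $K\lesssim\lambda$. It also gives $W\lesssim\kappa$ by \eqref{expand}, since then $\Sigma=\Omega$, $|w|\le2\kappa$ and $\|\nabla w\|^2\le\lambda$. Thus
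\begin{equation}\label{REI2}
K(t)+W(t)+\tfrac12D(t)\le C\kappa+C\int_0^t(K+M+D).
\end{equation}

\subsection{Proof of Theorem \ref{thm limit}}
The coercivity estimate \eqref{coerc} and Lemma \ref{lem paths} give
\[
cM\le W+C(\lambda^2+\Lambda^{-2})D(t)+C\kappa^2+C\int_0^tK .
\]
Fix $\Lambda$ with $C\Lambda^{-2}\le\frac18$. Then fix $\lambda_0$ with $C\lambda_0^2\le\frac18$ and $(\Lambda+1)\lambda_0\le1$. Adding \eqref{REI2}, we obtain
\[
K+cM+\tfrac14D\le C\lambda+C\int_0^t(K+M+D)\qquad\text{for a.e. }t .
\]
The function $K+M+D$ is essentially bounded, so Gronwall's inequality yields
\begin{equation}\label{final}
K+M+D\lesssim\lambda\qquad\text{for a.e. }t\in[0,T].
\end{equation}
Since $D$ is continuous, \eqref{main1} follows from \eqref{final}, \eqref{p2}, \eqref{lag vel} and \eqref{b1}. For \eqref{main2}, use \eqref{b1} together with
\[
|\Sigma_t\triangle\Omega_t|\le|\cB|+|\cC|+\int|\theta-\one_{\cV_t}|,\qquad(\sqrt\rho-\chi)^2\le\frac{(\rho-\chi)^2}\rho .
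\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm ohm}}
The upper bound is part of \eqref{main1}. For the lower bound, fix a time at which \eqref{final} holds, $\psi\in H^2$, and $\pd_\vN\psi=\cJ$. By \eqref{jump}, $|\nabla(A-a)|\ge c$ in a collar $\mathcal N$ of $\Gamma_t$ of fixed width. In this collar, define
\[
g\coloneqq\frac{\nabla(\phi-a)\cdot\nabla(A-a)}{|\nabla(A-a)|^2},\qquad\widehat g\coloneqq\min\big(1,(3g-1)_+\big).
\]
The definition of $E$ gives $\|g-\theta\|_{L^2(\mathcal N)}^2\lesssim E\lesssim\lambda$. Since $\theta$ takes only the values $0$ and $1$,
\[
|\widehat g-\theta|\le3|g-\theta|,\qquad|\nabla\widehat g|\le9|g-\theta||\nabla g| .
\]
By the first inequality and \eqref{b1}, $\|\widehat g-\one_{\cV_t}\|_{L^1(\mathcal N)}\lesssim\lambda^{1/2}$. For small $\lambda$, the $L^1(\mathcal N)$ distance from $\widehat g$ to the constants is therefore at least $c$. Poincar\'e's inequality, the second inequality, and $H^2$ regularity for the Neumann problem now give
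\[
1\lesssim\|\nabla\widehat g\|_{L^1(\mathcal N)}\lesssim\lambda^{1/2}\|\nabla g\|_{L^2(\mathcal N)}\lesssim\lambda^{1/2}(1+\|\Delta\psi\|).
\]
Hence $\|\Delta\psi\|^2\ge c/\lambda$ for small $\lambda$. So $\int\eta|\Delta\psi|^2\ge c\beta\lambda$ for a.e.\ $t$, and $\curl\vB=\Delta\psi$.\qed

\subsection{Proof of Theorem \ref{thm ws}}
We apply Proposition \ref{prop main} to the states $(\psi(t),\Sigma_t)$, with $\kappa=0$ and $\rho=\chi$. By Definition \ref{def ideal}, \eqref{ohm} holds in $\Omega_0$ with $Y=0$. The proofs of \eqref{p2} and \eqref{REI} use \eqref{ohm} only in $\Omega_0$. They now give
\[
L+\int_{\Omega_0}|\vX-\oX|^2\lesssim\int_0^tK,\qquad\big[K+W\big]_0^t\le\int_0^t\big(Q+C(K+L)\big),
\]
because the second line of $\mathfrak R$ is absent.

Since $a_0\le0$, the function $\psi_+$ vanishes a.e.\ on $\Sigma_t$. Thus $|\cB|=0$, and $\cA(\psi;f\psi_+)=0$ by Definition \ref{def ideal}. The propagation estimate gives $Q\lesssim M$. Also $W(0)=0$, so \eqref{coerc} yields
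\[
K+cM\le K(0)+C\int_0^t(K+M).
\]
By Gronwall's inequality, $K+M\lesssim K(0)=\frac12\|\vv_0-\vu_0\|^2_{L^2(\Omega_0)}$. The theorem follows from \eqref{lag vel} and \eqref{b1}.\qed

\appendix
\section{Global Weak Solutions of the Halo Model}\label{app A}
The construction is that of \cite{Lions,GL}. We include it because of the inhomogeneous wall condition. In this appendix, constants may depend on the data.

Let $\ve_k$ be smooth, compactly supported, solenoidal fields that are orthonormal in $L^2$ and span a dense subspace of the solenoidal fields in $H^1_0$. Let $g_k$ be the Neumann eigenfunctions of $\cU$, with $g_1$ constant. Let $\Phi(t)$ be the mean-zero function with $\pd_\vN\Phi=\cJ$ and $\Delta\Phi$ constant in space. We seek
\[
\vv_n\in\operatorname{span}(\ve_1,\dots,\ve_n),\qquad\psi_n\in\Phi+\operatorname{span}(g_1,\dots,g_n)
\]
such that, for $k\le n$,
\begin{gather*}
\int\rho_n(\pd_t+\vv_n\cdot\nabla)\vv_n\cdot\ve_k+2\mu_n\Def\vv_n:\nabla\ve_k+\Delta\psi_n\nabla\psi_n\cdot\ve_k=0,\\
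\int(\pd_t\psi_n+\vv_n\cdot\nabla\psi_n-\eta_n\Delta\psi_n)g_k=0 .
\end{gather*}
The initial values are given by the projections of $\vv_0$ and $\psi_0-\Phi(0)$. The coefficients $\rho_n,\mu_n,\eta_n$ are transported by $\vv_n$ from smooth approximations of their data with the same bounds. They depend in a locally Lipschitz way on $\vv_n\in C^0_t$, and the mass matrix is positive definite. A contraction argument gives a local solution.

Since $\Delta\psi_n$ lies in the span of $g_1,\dots,g_n$, we may test with $\vv_n$ and $-\Delta\psi_n$. This gives \eqref{EI} with equality. Testing with $g_1$ gives $|\int\psi_n|\le C+CD_n^{1/2}$. By the inequalities of Poincar\'e, Gronwall and Korn, and by elliptic regularity, $\vv_n$ is bounded in $L^\infty_tL^2\cap L^2_tH^1_0$ and $\psi_n$ in $L^\infty_tH^1\cap L^2_tH^2$. In particular, the approximations exist on $[0,T]$. Ladyzhenskaya's inequality bounds $\vv_n$ and $\nabla\psi_n$ in $L^4_{t,x}$, so $\pd_t\psi_n$ is bounded in $L^2_{t,x}$.

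Pass to a weakly convergent subsequence. Then $\psi_n\to\psi$ in $L^2_tH^1$ by the Aubin-Lions lemma, and the coefficients converge in $C^0_tL^k$, $k<\infty$, by the DiPerna-Lions theory. For each $k$, the function $\int\rho_n\vv_n\cdot\ve_k$ is bounded in $H^1(0,T)$. As $\rho_n\vv_n$ is bounded in $L^\infty_tL^2$, it converges strongly in $L^2_t$ with values in the dual of the solenoidal $H^1_0$ fields. Pairing with $\vv_n$ gives $\iint\rho_n|\vv_n|^2\to\iint\rho|\vv|^2$, and hence $\vv_n\to\vv$ in $L^2_{t,x}$. These convergences allow passage to the limit in the equations. Inequality \eqref{EI} follows for a.e.\ $t$ by weak lower semicontinuity of the dissipation.

\section{Cavitation of Circular Flows}\label{app B}
We prove Proposition \ref{prop cav} by a planar, magnetized version of Rayleigh's cavity \cite{Ray}. Given $b(t)>0$, let the particle $y$ have radius $r=(|y|^2+b)^{1/2}$ and angular velocity $\fV|y|^2/r^2$. This motion preserves area. The plasma fills the annulus $\{b<r^2<1+b\}$, where
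\[
\vv=\frac{\dot b}{2r}\ve_r+\frac{\fV(r^2-b)}r\ve_\theta,\qquad\psi=\frac\fH2(r^2-b-1).
\]
Put $\psi=-\fH/2$ in the cavity, and $\psi=\frac\fK2\log\frac{r^2}{1+b}$ in the outer vacuum. The flux is then continuous, frozen into the plasma, and harmonic elsewhere, with $\pd_\vN\psi=\cJ$.

The angular momentum equation holds, since $r\vv\cdot\ve_\theta=\fV|y|^2$. The radial equation determines the total pressure from the condition $p=0$ at $r^2=b$. The remaining condition, $p=\fK^2/(2(1+b))$ at $r^2=1+b$, reads
\begin{equation}\label{ODE}
\frac{\ddot b}4\log\Big(1+\frac1b\Big)+\frac{\dot b^2}8\Big(\frac1{1+b}-\frac1b\Big)+U'(b)=0,
\end{equation}
where
\[
U(b)\coloneqq\frac{\fV^2}2\int_0^1\frac{m^2\,dm}{m+b}+\frac{\fH^2}2b+\frac{\fK^2}2\log(1+b).
\]
Up to an additive constant, the energy in \eqref{EI} equals $\pi\big(\frac18\dot b^2\log(1+1/b)+U(b)\big)$. When $\dot b\ne0$, its conservation is equivalent to \eqref{ODE}.

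By assumption, $U'(0+)=\frac12(\fK^2+\fH^2-\fV^2)<0$. For small $t$ we may therefore define $b(t)$ by the convergent integral
\[
t=\int_0^{b(t)}\bigg(\frac{\log(1+1/b')}{8\,(U(0)-U(b'))}\bigg)^{1/2}db' .
\]
For $t>0$ we have $\dot b>0$, and the energy equals that of \eqref{circ}. So \eqref{ODE} holds, and the flow is a classical solution with two interfaces. Integration by parts gives \eqref{mom} between any two positive times. As $t\to0$, the radial kinetic energy $\pi(U(0)-U(b))$ tends to zero, and $(\one_{\Sigma_t}\vv,\nabla\psi)$ converges in $L^2$ to the data of \eqref{circ}. Hence \eqref{mom} also holds from $t=0$. This is a finite-energy solution different from \eqref{circ}.\qed

\end{document}
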